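\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\csupp}{\operatorname{csupp}}
\newcommand{\GL}{\mathrm{GL}}
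\newcommand{\SL}{\mathrm{SL}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Ext branching for Arthur type representations]{On the non-vanishing of Ext upon restriction for Arthur type representations of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be Arthur type representations of $\GL_n(F)$ and $\GL_{n-1}(F)$, where $F$ is a non-archimedean local field. Gan, Gross and Prasad asked for a precise condition under which $\Ext^i_{\GL_{n-1}(F)}(\pi,\pi')\neq0$ for some $i$. We give an explicit system of linear inequalities on the two Arthur parameters. For every pair, we prove that the system is sufficient and that an explicit subsystem is necessary. Outside one exceptional configuration of summands, the whole system is necessary.

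This answers the question for all parameters of the shape that occurs in the discrete spectrum, and for all pairs with $n\leq15$. It also answers the question when one representation is arbitrary and the other is either a Speh representation or has Arthur $\SL_2$ at least as large as the Deligne $\SL_2$ in each summand. Along the way, we prove a graded refinement of Prasad's Euler--Poincar\'e formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ and put $\G_n=\GL_n(F)$. For a unitary cuspidal representation $\rho$ and integers $a,b\geq1$, let $u_\rho(a,b)$ be the Speh representation with Arthur parameter $\phi_\rho\otimes V_a\otimes V_b$. Here $V_d$ is the irreducible $d$-dimensional representation of $\SL_2(\C)$; the Deligne $\SL_2$ acts on $V_a$ and the Arthur $\SL_2$ on $V_b$. A representation of Arthur type is a product of Speh representations, which we call its \emph{factors}.

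Let $\pi$ and $\pi'$ be Arthur type representations of $\G_n$ and $\G_{n-1}$. Gan, Gross and Prasad \cite{ggp} conjectured, and K.Y.~Chan \cite{ch22} proved, that $\Hom_{\G_{n-1}}(\pi,\pi')\neq0$ exactly when the two parameters are relevant. The higher Ext groups were brought into the subject by D.~Prasad \cite{pr18}. They vanish for generic representations \cite{cs21}, but for Arthur type representations they can be non-zero even when $\Hom$ is zero. In \cite[Remark 5.8]{ggp}, Gan, Gross and Prasad ask for a precise condition under which
\[ \Ext^*_{\G_{n-1}}(\pi,\pi'):=\bigoplus_{i\geq0}\Ext^i_{\G_{n-1}}(\pi,\pi')\neq0. \]

Chan \cite[Section 7]{ch22} treated the case where one of the representations is generic. M.S.~Qadri \cite{qa24} answered the question when every factor of both representations has $a=1$ or $b=1$. His condition, \emph{strong Ext relevance}, asks that the factors of $\pi$ and $\pi'$, apart from some tempered ones, can be paired off so that $u_\rho(a,b)$ is paired with $u_\rho(a,b-1)$ or $u_\rho(b-1,a)$. Chan and Qadri \cite{cq26} recently proved that this condition is always sufficient. It is not necessary in general, and they leave open the problem of identifying the right condition.

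In this work we replace the pairing of factors by inequalities of the kind found in Hall's marriage theorem. To each factor we attach two arithmetic progressions. Roughly speaking, one lists what the factor needs from the other representation, and one lists what it can supply. Every family of disjoint finite sets of integers then gives an inequality. We call the pair \emph{Ext relevant} if all these inequalities hold, and \emph{weakly Ext relevant} if they hold for families of intervals. The precise definitions are in Section \ref{sec:def}. Our first result applies to all pairs.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $\pi$ and $\pi'$ be Arthur type representations of $\G_n$ and $\G_{n-1}$.
\begin{itemize}
\item[(A)] If $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$, then $(\pi,\pi')$ is weakly Ext relevant.
\item[(B)] If $(\pi,\pi')$ is Ext relevant, then $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$.
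\end{itemize}
\end{theorem}

Part (B) contains the non-vanishing theorem of Chan and Qadri (see Example \ref{ex:speh}). Its converse can fail only if four conditions on the factors hold at once. We then call the ordered pair \emph{exceptional} (Definition \ref{def:exc}).

\begin{theorem}\label{thm:iff}
Let $\pi$ and $\pi'$ be as above, and suppose that neither $(\pi,\pi')$ nor $(\pi',\pi)$ is exceptional. Then
\[ \Ext^*_{\G_{n-1}}(\pi,\pi')\neq0\iff(\pi,\pi')\text{ is Ext relevant.} \]
\end{theorem}

\begin{corollary}\label{cor:cases}
The equivalence in Theorem \ref{thm:iff} holds in each of the following cases.
\begin{itemize}
\item[(A)] The parameters of $\pi$ and $\pi'$ are $\phi\otimes V_b$ and $\phi'\otimes V_{b'}$, for any tempered Langlands parameters $\phi,\phi'$ and any $b,b'$.
\item[(B)] Every factor of one representation has $a\leq b$, and the other is arbitrary.
\item[(C)] One representation is a Speh representation, and the other is arbitrary.
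\item[(D)] $n\leq15$.
\end{itemize}
\end{corollary}

Case (A) covers all Arthur type representations that are local components of discrete automorphic representations. We do not settle the question for every pair: an exceptional pair that is weakly Ext relevant but not Ext relevant remains undecided. Section \ref{sec:question} gives such a pair, with $n=24$.

\begin{remark}
The proof of Theorem \ref{thm:main}(A) uses the main idea of Qadri's work \cite{qa23} on multiplicities of principal series. There, cuspidal factors are moved one at a time to an end of a product, where second adjointness compares them with the Jacquet module of the other representation. (That argument builds on \cite{mw12,ch22}.) We apply this idea to the Gelfand--Graev factor in a layer of the Bernstein--Zelevinsky filtration. We break it into cuspidal factors and move some of them across the derivatives of the Speh representations.
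\end{remark}

\begin{remark}
Prasad's Euler--Poincar\'e pairing \cite{pr18} vanishes unless both representations are generic, so it cannot prove Theorem \ref{thm:main}(B). We show that the Ext groups carry a grading, and we write the graded pairing as an exponential sum over a finite field. The shape of this sum was suggested by the $L$-sheaves of Ben-Zvi, Sakellaridis and Venkatesh \cite{bzsv}. Since Speh representations are symmetric about the exponent $0$, the sum pairs a vector with its mirror image, and its leading term at $q=1$ is a sum of squares. This is a form of the reflection positivity argument of statistical mechanics.
\end{remark}

\subsection*{Organization of the Paper}
Section \ref{sec:prelim} collects the results we quote, and Section \ref{sec:def} defines Ext relevance. Theorem \ref{thm:main}(A) is proved in Section \ref{sec:nec}. The graded pairing is constructed in Section \ref{sec:ep} and used in Section \ref{sec:suf} to prove Theorem \ref{thm:main}(B). Section \ref{sec:iff} deduces Theorem \ref{thm:iff} and Corollary \ref{cor:cases}. Section \ref{sec:question} describes what is left open.

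\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notations}
Representations are smooth and complex, $\nu=|\det|_F$, $\times$ is normalized parabolic induction, and $\theta(g)={}^tg^{-1}$. Cuspidal supports are multisets, written additively. For a segment $\Delta$, we write $Q(\Delta)$ for the essentially square integrable representation and $Z(\Delta)$ for its Zelevinsky dual \cite{ze80}. For a multisegment $\m$, let $S(\m)$ be the standard module. Put $\nabla(\m)=\theta(S(\m))^\vee$; this is the product of the same $Q(\Delta)$ in the opposite order.

We write $\mathbf r$ for Jacquet functors of standard parabolic subgroups. Second adjointness reads
\begin{equation}\label{eq:adj}
\Ext^i(\sigma_2\times\sigma_1,\tau)=\Ext^i(\sigma_1\boxtimes\sigma_2,\mathbf r(\tau)).
\end{equation}
The left derivative ${}^{(k)}\tau$ and the right derivative $\tau^{(k)}$ are the Whittaker coinvariants of $\mathbf r(\tau)$ in the first and in the second factor, respectively.

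Given a unitary cuspidal $\rho$, put $\rho_k=\nu^{k/2}\rho$ for $k\in\Z$. For integers $l\leq r$ of the same parity, put
\[ \seg lr=\seg lr_\rho=\{\rho_{l+1},\rho_{l+3},\dots,\rho_{r-1}\}. \]
We call $l$ and $r$ the \emph{left end} and the \emph{right end} of this segment, which is empty if $l=r$. All segments below have this form. An \emph{interval} is a set $[r_0,r_1]=\{r_0,r_0+2,\dots,r_1\}$.

\subsection{Speh Representations}
For $u=u_\rho(a,b)$ put
\[ A=A(u)=a+b-1,\qquad B=B(u)=a-b+1. \]

\begin{lemma}[\cite{ta86,kl12,lm14}]\label{lem:speh}
\begin{itemize}
\item[(A)] The Langlands multisegment of $u$ has left ends $[-A,-B]$ and right ends $[B,A]$, paired in increasing order. The Zelevinsky multisegment is given by the same rule with $2-B$ in place of $B$.
\item[(B)] A non-zero right derivative of $u$ is irreducible. Its Langlands multisegment is obtained by moving the left end $-B$ to the right. Its Zelevinsky multisegment is obtained by lowering the $j$ smallest right ends by $2$, for some $j$. A left derivative removes from the cuspidal support a segment $\seg lB$ with $l\in[-A,B]$.
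\item[(C)] Label the cell $(x,y)$ of $\{1,\dots,a\}\times\{1,\dots,b\}$ by $\rho_{a-b-2x+2y}$. If $\sigma_1\boxtimes\sigma_2$ is a constituent of $\mathbf r(u)$, then $\csupp(\sigma_2)$ consists of the labels of a set of cells that is closed under increasing $x$ or $y$.
\end{itemize}
\end{lemma}

We need the following case of the irreducibility criterion in \cite[Section 5]{lm16}.

\begin{lemma}\label{lem:irr}
Let $\omega$ be cuspidal, and let $\sigma$ be irreducible with Langlands or Zelevinsky multisegment $\m$. Suppose that no segment of $\m$ has last element $\nu^{-1}\omega$, that exactly one has first element $\nu\omega$, and that this one is preceded by a segment with first element $\omega$. Then $\omega\times\sigma$ is irreducible, and hence isomorphic to $\sigma\times\omega$.
\end{lemma}

\subsection{Results on Restriction}

\begin{lemma}\label{lem:res}
Let $\pi$ and $\pi'$ be Arthur type representations of $\G_n$ and $\G_{n-1}$.
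\begin{itemize}
\item[(A)] \emph{(\cite{bz77,cs21})} If $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$, then $\Ext^*_{\G_{n-k}}(\nu^{1/2}\pi^{(k)},{}^{(k-1)}\pi')\neq0$ for some $k\geq1$.
\item[(B)] \emph{(\cite[Proposition 4.1]{ch22}, composed with $\theta$)} For a unitary cuspidal representation $\sigma$ of $\G_2$ outside finitely many inertial classes, $\Ext^i_{\G_{n-1}}(\pi,\pi')\cong\Ext^i_{\G_n}(\pi'\times\sigma,\pi)$ for all $i$.
\end{itemize}
\end{lemma}

For multisegments $\m$ and $\m'$, let $c(\m,\m')$ be the number of pairs $\seg lr_\rho\in\m$, $\seg{l'}{r'}_\rho\in\m'$ with the same $\rho$ such that $l\not\equiv l'\pmod 2$ and $l<l'<r<r'$.

\begin{lemma}\label{lem:std}
Let $\m$ and $\m'$ be multisegments for $\G_n$ and $\G_{n-1}$.
\begin{itemize}
\item[(A)] \emph{(\cite[Theorem 1.1]{ch23})} $\Ext^i_{\G_{n-1}}(S(\m),\nabla(\m'))$ is $\C$ for $i=0$ and is zero for $i>0$.
\item[(B)] \emph{(\cite[Sections 8 and 9]{jpss})} The largest order of a pole at $s=1/2$ of a Rankin--Selberg integral for the standard modules $S(\m)$ and $\nabla(\m')^\vee$ is $c(\m,\m')$.
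\end{itemize}
\end{lemma}

In (B), the integrals generate the product of the $L$-factors $L(s,Q(\Delta)\times Q(\Delta')^\vee)$, and $c(\m,\m')$ counts the factors that have a (simple) pole at $1/2$.

\subsection{Quiver Hecke Algebras}\label{sec:klr}
We use the following standard facts.

\medskip
\noindent(H1) The Bernstein block of a cuspidal support $\alpha$, completed at $\alpha$, is the module category of the completion of a graded algebra $H_\alpha$. This algebra is a tensor product of quiver Hecke algebras of type $A$ \cite{bk99,lu89,bk09,ro08}. The equivalence respects induction and Jacquet functors. The polynomial generators $y_p$ have degree $2$ and record the exponents of the unramified twists of the members of $\alpha$. Irreducible representations, and products of them, can be graded. The completed Gelfand--Graev representation $\Gamma_\alpha$ is the projective cover of the generic irreducible representation with support $\alpha$ \cite{bh03,cs19}.

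\medskip
\noindent(H2) For each multisegment $\lambda$ there is a graded module $\widetilde S(\lambda)$, the deformation of $S(\lambda)$ in which the segments are twisted independently. Its endomorphism ring $\mathcal O_\lambda$ consists of the polynomials in the twisting exponents that are symmetric in equal segments. It is free of finite rank over $\mathcal O_\lambda$. The group $\Ext^i(\widetilde S(\lambda),\nabla(\mu))$ is $\C$ if $i=0$ and $\lambda=\mu$, and is zero otherwise.

List the multisegments with support $\alpha$ so that $\lambda_j\leq\lambda_i$ in Zelevinsky's order implies $j\geq i$; the generic one comes last. For a finitely generated module $V$, let $V_i$ be the sum of the images in $V$ of the projective covers of $S(\lambda_1),\dots,S(\lambda_i)$. If $\Ext^1(V,\nabla(\lambda))=0$ for all $\lambda$, then $V_i/V_{i-1}$ is a sum of $\dim\Hom(V,\nabla(\lambda_i))$ copies of $\widetilde S(\lambda_i)$.

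This is the affine highest weight structure of \cite{ka14,bkm}. It also holds for $H_\alpha\otimes H_{\alpha'}$, and after completion (see \cite[Theorem 4.2.4]{na21}).

\medskip
\noindent(H3) Let $\mathcal A$ be the sum over $\alpha$ of the Grothendieck groups of finite dimensional graded $H_\alpha$-modules, with $t$ acting by the shift. Let $\Wh(\tau)=\dim_t\Hom(\Gamma_\alpha,\tau)$. A product of two irreducible representations has one generic constituent if both are generic, and none otherwise. So we can, and do, rescale the product of $\mathcal A$ by powers of $t$ so that $\Wh$ is multiplicative.

Let $[\m]$ be the class of $\nabla(\m)$, graded so that $\Wh([\m])=1$. These classes form a $\Z[t^{\pm1}]$-basis of $\mathcal A$. Classes of unlinked segments commute. If $\Delta$ precedes $\Delta'$, the exact sequences of \cite[Section 4.2]{kkk} give
\begin{equation}\label{eq:straight}
[\Delta'][\Delta]=t^{-2}[\Delta][\Delta']+(1-t^{-2})[\Delta\cup\Delta'][\Delta\cap\Delta'].
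\end{equation}

Let $X$ and $Y$ be sets of integers of one parity with $|X|=|Y|<\infty$. Put
\[ D(X,Y)=\sum_w\sgn(w)[\m_w],\qquad\m_w=\{\seg l{w(l)}:l\in X\}. \]
The sum is over the bijections $w:X\to Y$ with $w(l)\geq l$ for all $l$, and the increasing bijection has sign $1$. For sets, $X<X'$ means that each element of $X$ is smaller than each element of $X'$.

\begin{lemma}\label{lem:minor}
\begin{itemize}
\item[(A)] If the sum is not empty, $D(X,Y)$ is the class of the ladder representation with left ends $X$ and right ends $Y$, suitably graded. In particular, a Speh representation has class $D([-A,-B],[B,A])$.
\item[(B)] If $X'\setminus X<X\setminus X'$ and $Y\setminus Y'<Y'\setminus Y$, then $D(X,Y)$ and $D(X',Y')$ commute up to a power of $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The ladder representation has a resolution whose $i$-th term is the sum of the $S(\m_w)$ with $w$ of length $i$ \cite{bc15}. Hence it has a coresolution by the $\nabla(\m_w)$. The only irreducible quotient of $\nabla(\m)$ is its generic constituent \cite{js83}. So a map between two such modules is determined by its effect on this constituent, and has degree zero. This proves (A).

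Classes of ladder representations are quantum minors up to powers of $t$ \cite{lnt,gu21}. The hypothesis of (B) makes the two minors weakly separated, so they quasi-commute by \cite[Theorem 1]{sc05}.
\end{proof}

\section{Definition of an Ext Relevant Pair}\label{sec:def}

For $u=u_\rho(a,b)$ define two intervals of opposite parities,
\[ R(u)=[\,|B|,A\,],\qquad E(u)=[\,|B|+1,A-1\,]. \]
Thus $E(u)$ lists the dimensions of the constituents of $V_a\otimes V_{b-1}$. It has $\min(a,b-1)$ elements, and it is empty exactly when $u$ is tempered. We call $u$ \emph{wide} if $b\geq a+2$, that is, if $B<0$.

Let $\pi$ and $\pi'$ be Arthur type representations of any two general linear groups. Fix $\rho$, and count only the factors built on $\rho$, with multiplicity. A \emph{block} is a finite non-empty set of positive integers of one parity. For a block $C$ put
\begin{align*}
e_\pi(C)&=\#\{\text{factors }u\text{ of }\pi: C\subset E(u)\},\\
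n_{\pi'}(C)&=\#\{\text{factors }u'\text{ of }\pi': C\cap R(u')\neq\emptyset\}.
\end{align*}
For disjoint blocks $C_1,\dots,C_p$ consider the inequality
\begin{equation}\label{eq:ineq}
\sum_{k=1}^pe_\pi(C_k)+\#\Big\{\text{wide factors }u'\text{ of }\pi':R(u')\subset\bigcup_kC_k\Big\}\leq\sum_{k=1}^pn_{\pi'}(C_k).
\end{equation}

\begin{definition}
The pair $(\pi,\pi')$ is Ext relevant if \eqref{eq:ineq}, and the same inequality with $\pi$ and $\pi'$ interchanged, hold for every $\rho$ and every family of disjoint blocks. It is weakly Ext relevant if they hold whenever all the blocks are intervals.
\end{definition}

\begin{definition}\label{def:exc}
The ordered pair $(\pi,\pi')$ is exceptional if, for some $\rho$, the factors built on $\rho$ satisfy all of the following.
\begin{itemize}
\item[(1)] $\pi$ has a factor with $a>b$.
\item[(2)] $\pi$ has at least two non-tempered factors, and one of them has $\min(a,b-1)\geq3$.
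\item[(3)] $\pi'$ has a wide factor.
\item[(4)] $\pi'$ has a factor $u$ with $a>b$, and a factor $u'$ with $|B(u')|<B(u)$ and $A(u)<A(u')$.
\end{itemize}
\end{definition}

In the examples, $u(a,b)$ is built on the trivial character of $\G_1$, and $\chi$ is a ramified unitary character of $\G_1$.

\begin{example}\label{ex:speh}
Let $u$ and $u'$ be Speh representations built on the same $\rho$. The inequalities \eqref{eq:ineq} for $(u,u')$ say that $E(u)\subset R(u')$, and that the inclusion is proper if $u'$ is wide. This holds in both directions for $u=u_\rho(a,b)$ and $u'=u_\rho(a,b-1)$ or $u_\rho(b-1,a)$. The inequalities are additive in the pair, and unpaired tempered factors do no harm. So strong Ext relevance implies Ext relevance. The pair $(u(1,4)\times\chi,u(2,2))$ shows that the converse is false.
\end{example}

\begin{example}
Let $\pi=u(2,3)\times u(2,1)$ and $\pi'=u(1,3)\times u(1,3)\times\chi$. For the single block $\{1,3\}$, inequality \eqref{eq:ineq} would read $1+2\leq2$. Hence $\Ext^*_{\G_7}(\pi,\pi')=0$. Comparing cuspidal supports of derivatives does not detect this, since $\{\nu^{-1},1,1,\nu,\nu\}$ occurs in both $\nu^{1/2}\pi^{(3)}$ and ${}^{(2)}\pi'$.
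\end{example}

\section{Proof of Theorem \ref{thm:main} Part (A)}\label{sec:nec}

Fix $\rho$. For a cuspidal support $\gamma$ and $r\geq1$, let $\partial_r(\gamma)$ be the multiplicity of $\rho_{-r+1}$ in $\gamma$ minus that of $\rho_{-r-1}$. If $\gamma$ is a sum of segments, this is the number of left ends at $-r$ minus the number of right ends at $-r$. We use the same notation for a representation with support $\gamma$.

\subsection{A Reduction Lemma}
Let $C=[r_0,r_1]$ be an interval with $r_0\geq1$, and put
\[ \Omega=\{\rho_{-r-1}:r\in C,\ r+2\in C\}. \]

\begin{lemma}\label{lem:move}
Let $\sigma=\sigma_1\times\dots\times\sigma_m$, where $\sigma_i=\nu^{1/2}u_i^{(k_i)}$ and the $u_i$ are Speh representations. Suppose that the last $e$ of the $u_i$ are built on $\rho$ and satisfy $C\subset E(u_i)$. Let $\xi$ be a product of elements of $\Omega$, and let $\zeta,\tau$ have finite length. If $\Ext^*(\sigma\times\xi\times\zeta,\tau)\neq0$, then
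\[ \Ext^*(\xi'\times\sigma'\times\zeta,\tau)\neq0 \]
for some product $\xi'$ of elements of $\Omega$ and some product $\sigma'$ of irreducible representations with $\partial_{r_0}(\sigma')\geq e$.
\end{lemma}

\begin{proof}
A $\sigma_i$ that is not on the cuspidal line of $\rho_{-r_0-1}$ commutes with $\Omega$ and has $\partial_{r_0}=0$, so we ignore it. For each other $\sigma_i$, use its Zelevinsky multisegment if $u_i$ is wide, and its Langlands multisegment otherwise. By Lemma \ref{lem:speh}, all right ends of this multisegment are positive. It has exactly one segment with left end $-r$ for each $r\in E(u_i)$, and the right ends of these segments increase strictly with the left ends.

So each of the last $e$ representations $\sigma_i$ has $\partial_{r_0}=1$, and commutes with $\Omega$ by Lemma \ref{lem:irr}. We move $\xi$ to their left.

Consider one of the remaining $\sigma_i$. It is built, by finitely many short exact sequences, from the products of $Q(\Delta)$'s (or of $Z(\Delta)$'s) attached to its multisegment and to smaller ones. Passing to a smaller multisegment creates no new right ends. By long exact sequences, we may therefore replace each remaining $\sigma_i$ by such a product, with all right ends positive, and keep $\Ext^*$ non-zero.

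Now move the factors $\omega$ of $\xi$ to the left, one at a time. Let $\delta=Q(\Delta)$ or $Z(\Delta)$ be the neighbour on the left. If $\omega$ is not linked to $\Delta$, the two commute. Otherwise $\omega$ precedes $\Delta$, because the right end of $\Delta$ is positive. Then $\delta\times\omega$ and $\omega\times\delta$ have the same two constituents, and one of them is the representation $\delta^+$ of the same kind attached to $\{\omega\}\cup\Delta$. So $\Ext^*$ stays non-zero when $\delta\times\omega$ is replaced by at least one of $\omega\times\delta$ and $\delta^+$.

In the end each $\omega$ has reached the left or has been absorbed. All the segments still have positive right ends, so each has $\partial_{r_0}\geq0$.
\end{proof}

\subsection{The Inequalities for Intervals}

\begin{proposition}\label{prop:assign}
Suppose that $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$. Then one can choose $r(u')\in R(u')$ for each wide factor $u'$ of $\pi'$ built on $\rho$, in such a way that
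\begin{equation}\label{eq:assign}
e_\pi(C)+\#\{\text{wide }u':r(u')\in C\}\leq n_{\pi'}(C)
\end{equation}
for every block $C$ that is an interval. The same holds with $\pi$ and $\pi'$ interchanged.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:res}(B) it suffices to prove the first assertion. By Lemma \ref{lem:res}(A) there are $k$ and a cuspidal support $\gamma$ such that $\Ext^*(\nu^{1/2}\pi^{(k)},\tau)\neq0$, where $\tau$ is the component of ${}^{(k-1)}\pi'$ with support $\gamma$. Put $\eta=\csupp(\pi')-\gamma$. By the Leibniz rule and Lemma \ref{lem:speh}(B), we can write
\[ \eta=\sum_{u'}\seg{l(u')}{B(u')}, \]
with one segment for each factor of $\pi'$. For wide $u'$ put $r(u')=-l(u')\in R(u')$. These choices do not depend on $C$. For $C=[r_0,r_1]$ they give
\begin{equation}\label{eq:eta}
\sum_{r\in C}\partial_r(\eta)\geq\#\{\text{wide }u':r(u')\in C\}-\#\{\text{wide }u':|B(u')|\in C\}.
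\end{equation}

\textbf{Step 1.} Order the factors of $\pi$ so that those counted by $e_\pi(C)$ come last. The Leibniz rule gives a $\sigma$ as in Lemma \ref{lem:move}, with $e=e_\pi(C)$ and $\Ext^*(\sigma,\tau)\neq0$.

The generic irreducible representation $g$ with support $\eta$ is a product of $Q(\Delta)$'s. From each $\Delta=\seg lr_\rho$ with $-l\in C$ and $r\geq-r_0$, cut off the part $\seg l{-r_0}$. Let $\eta_2$ be the sum of these parts, and put $\eta_1=\eta-\eta_2$. Then $\eta_2$ consists of elements of $\Omega$. Checking one segment at a time gives
\begin{equation}\label{eq:eta1}
\partial_{r_0}(\eta_1)\geq\sum_{r\in C}\partial_r(\eta).
\end{equation}
By the geometric lemma, a Jacquet module of $g$ has a cuspidal constituent $\omega_1\boxtimes\dots\boxtimes\omega_d$ which lists $\eta_1$ first and $\eta_2$ afterwards.

\textbf{Step 2.} Let $\epsilon\in H_\eta$ be the idempotent of the word $(\omega_1,\dots,\omega_d)$. Since $\epsilon g\neq0$, the module $\Gamma_\eta$ is a summand of the projective module attached to $\epsilon$. So $\tau=\Hom(\Gamma_\eta,\mathbf r(\pi'))$ is a summand of $\epsilon\,\mathbf r(\pi')$, and $\Ext^*(\sigma,\epsilon\,\mathbf r(\pi'))\neq0$.

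We get $\mathrm{RHom}(\omega_1\boxtimes\dots\boxtimes\omega_d\boxtimes\sigma,\mathbf r(\pi'))$ from $\mathrm{RHom}(\sigma,\epsilon\,\mathbf r(\pi'))$ by taking successive cones of the nilpotent operators $y_1,\dots,y_d$. Hence it is also non-zero. By \eqref{eq:adj}, $\Ext^*(\sigma\times\xi\times\zeta,\pi')\neq0$, where $\xi$ and $\zeta$ are products of cuspidal representations with supports $\eta_2$ and $\eta_1$. Lemma \ref{lem:move} now gives $\Ext^*(\xi'\times\sigma'\times\zeta,\pi')\neq0$. In particular,
\begin{equation}\label{eq:count}
\partial_{r_0}(\pi')\geq\partial_{r_0}(\xi')+e_\pi(C)+\partial_{r_0}(\eta_1).
\end{equation}

\textbf{Step 3.} By \eqref{eq:adj}, $\csupp(\xi')$ is the support of the second factor of a constituent of $\mathbf r(\pi')$. So it is a sum, over the factors $u'$ of $\pi'$, of label sets as in Lemma \ref{lem:speh}(C), all of whose labels lie in $\Omega$.

A non-empty such set contains the cell $(a,b)$, whose label is $\rho_{1-B(u')}$. This forces $B(u')\in C\setminus\{r_0\}$. The set contains the label $\rho_{-r_0-1}$ at most once, since two cells with this label would force a cell with label $\rho_{-r_0+1}\notin\Omega$. Therefore
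\[ \partial_{r_0}(\xi')\geq-\#\{u':B(u')\in C\setminus\{r_0\}\}. \]
Finally, Lemma \ref{lem:speh}(A) and the definitions give
\begin{align*}
\partial_{r_0}(\pi')&=n_{\pi'}(\{r_0\})-\#\{\text{wide }u':|B(u')|=r_0\},\\
n_{\pi'}(C)&=n_{\pi'}(\{r_0\})+\#\{u':|B(u')|\in C\setminus\{r_0\}\}.
\end{align*}
Substituting these, \eqref{eq:eta} and \eqref{eq:eta1} in \eqref{eq:count} gives \eqref{eq:assign}.
\end{proof}

Now sum \eqref{eq:assign} over disjoint intervals $C_1,\dots,C_p$. If $R(u')\subset\bigcup C_k$, then $r(u')$ lies in one of them, so we obtain \eqref{eq:ineq}. This proves Theorem \ref{thm:main}(A).

\section{A Graded Euler--Poincar\'e Formula}\label{sec:ep}

Define a $\Z[t^{\pm1}]$-bilinear form on $\mathcal A$ by
\[ \EP_t([\m],[\m'])=t^{2c(\m,\m')}. \]
At $t=1$ it is the product of the Whittaker dimensions, as in Prasad's formula.

\begin{proposition}\label{prop:ep}
Let $\pi$ and $\pi'$ be irreducible representations of $\G_n$ and $\G_{n-1}$, with graded classes $[\pi],[\pi']\in\mathcal A$. Then the spaces $\Ext^i_{\G_{n-1}}(\pi,\pi')$ can be graded so that
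\[ \sum_i(-1)^i\dim_t\Ext^i_{\G_{n-1}}(\pi,\pi')=\EP_t([\pi],[\pi']). \]
\end{proposition}

\begin{proof}
Let $\G_n\times\G_{n-1}$ act on $\mathcal M=C_c^\infty(\G_n)$ by $((g,h)f)(x)=f(h^{-1}x\theta(g))$. For $\tau,\tau'$ of finite length, Frobenius reciprocity gives
\[ \Ext^i_{\G_n\times\G_{n-1}}(\mathcal M,\tau\boxtimes\tau')=\Ext^i_{\G_{n-1}}(\theta(\tau)^\vee,\tau'), \]
and $\theta(\pi)^\vee\cong\pi$.

Apply the Bernstein--Zelevinsky filtration to the action by left translations. The bottom piece is the Gelfand--Graev representation of $\G_n\times\G_{n-1}$. Each other piece is induced from a twist of $C_c^\infty(\G_m)$, with $m>0$, and two Gelfand--Graev representations. All the pieces are finitely generated in each Bernstein block. Each piece other than the bottom one is supported on pairs of cuspidal supports $(\gamma,\gamma')$ such that $\nu^{1/2}\gamma$ meets $\gamma'$.

Complete at the supports $\alpha,\alpha'$ of $\pi,\pi'$. This does not change Ext groups into finite length modules with these supports. We obtain finitely generated modules $\Gamma\subset M$ over the completion of $H_\alpha\otimes H_{\alpha'}$, where $\Gamma=\Gamma_\alpha\boxtimes\Gamma_{\alpha'}$. The quotient $M/\Gamma$ is killed by a power of the homogeneous central element
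\[ \delta=\prod_{p,p'}(y_p-y'_{p'}). \]
From now on $\lambda=(\m,\m')$ denotes a pair of multisegments, and all modules are completed.

\textbf{Step 1: the layers of $M$.} By Lemma \ref{lem:std}(A) and (H2), $M_i/M_{i-1}\cong\widetilde S(\lambda_i)$ for every $i$. The same is true for $\Gamma$. Hence $\delta$ is injective on $M$ and on all the layers. So $M\subset\Gamma[\delta^{-1}]$, and $M_i[\delta^{-1}]=\Gamma_i[\delta^{-1}]$ by the definition of the filtration.

The inclusion of the $i$-th layer of $\Gamma$ in that of $M$ is multiplication by an element $f_i$ of the completion of $\mathcal O_{\lambda_i}$, and $f_i$ divides a power of $\delta$. Homogeneous prime polynomials remain prime in the completion. So we may take $f_i$ homogeneous, say of degree $2d_i$, and
\begin{equation}\label{eq:layer}
M_i/M_{i-1}=f_i^{-1}(\Gamma_i/\Gamma_{i-1}).
\end{equation}

\textbf{Step 2: $M$ is graded.} We first claim that
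\begin{equation}\label{eq:homzero}
\Hom\big(\widetilde S(\lambda),\widetilde S(\mu)/\delta\widetilde S(\mu)\big)=0\quad\text{unless }\mu\leq\lambda.
\end{equation}
It suffices to check this before completion. Over the centre, the support of $\widetilde S(\lambda)$ is $Z_\m\times Z_{\m'}$, where $Z_\m$ is the set of cuspidal supports obtained by twisting the segments of $\m$ independently.

Write $\mu=(\mathfrak n,\mathfrak n')$. The target in \eqref{eq:homzero} is free over $\mathcal O_\mu/\delta$. So the support of any non-zero submodule contains the locus in $Z_{\mathfrak n}\times Z_{\mathfrak n'}$ where one fixed segment of $\mathfrak n$ and one of $\mathfrak n'$ have equal exponents. This locus maps onto $Z_{\mathfrak n}$ and onto $Z_{\mathfrak n'}$. A non-zero homomorphism therefore forces $Z_{\mathfrak n}\subset Z_\m$ and $Z_{\mathfrak n'}\subset Z_{\m'}$. Looking at a general point, we see that $\mu$ arises from $\lambda$ by joining segments end to end. Hence $\mu\leq\lambda$, which proves the claim.

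The grading gives an action of $\C^\times$ on $\Gamma[\delta^{-1}]$. Suppose by induction that it preserves $M_{i-1}$, and let $z\in\C^\times$. By \eqref{eq:layer}, the two submodules $M_i/M_{i-1}$ and $z(M_i)/M_{i-1}$ of $\Gamma_i[\delta^{-1}]/M_{i-1}$ map isomorphically onto the same submodule of $(\Gamma_i/\Gamma_{i-1})[\delta^{-1}]$. So they differ by a homomorphism
\[ \widetilde S(\lambda_i)\to M_{i-1}[\delta^{-1}]/M_{i-1}. \]
The target is a union of modules filtered by the $\widetilde S(\lambda_j)/\delta\widetilde S(\lambda_j)$ with $j<i$. By \eqref{eq:homzero} the homomorphism is zero. Thus every $M_i$ is $\C^\times$-stable, and is the completion of a graded module.

It follows that the groups $\Ext^j(M,\tau\boxtimes\tau')$ are graded when $\tau$ and $\tau'$ are. Their graded Euler characteristic is bilinear in the classes of $\tau$ and $\tau'$. By \eqref{eq:layer} and (H2), its value on $\nabla(\lambda_i)$ is $t^{2d_i}$.

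\textbf{Step 3: the degrees.} Let $\lambda_i=(\m,\m')$, and consider the family $\tau_s=\nabla(\m)\boxtimes\nu^s\nabla(\m')$ over $\C[[s]]$. By (H2), $\Hom(M,\tau_s)$ and $\Hom(\Gamma,\tau_s)$ are free of rank one and are computed on the $i$-th layers. So restriction from $M$ to $\Gamma$ is multiplication by the value of $f_i$ on this family. This value is a non-zero multiple of $s^{d_i}$, because $\delta$ does not vanish on the family.

On the other hand, $\Hom(M,\tau_s)$ is the module of invariant $\C[[s]]$-valued pairings between $S(\m)$ and $\nu^{-s}\nabla(\m')^\vee$. Let $I(s)$ be the Rankin--Selberg integral at $1/2-s$. By Lemma \ref{lem:std}(B), $s^{c(\m,\m')}I(s)$ generates this module. The bottom piece of $S(\m)$ gives exactly the Whittaker functions on $\G_{n-1}$ with compact support modulo the unipotent subgroup. On these, $I(s)$ is regular and not identically zero at $s=0$. So $I(s)$ generates $\Hom(\Gamma,\tau_s)$, and $d_i=c(\m,\m')$.
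\end{proof}

\section{Proof of Theorem \ref{thm:main} Part (B)}\label{sec:suf}

By Proposition \ref{prop:ep}, it suffices to show that $\EP_t([\pi],[\pi'])\neq0$. Call a factor \emph{odd} or \emph{even} according to the parity of $A$. The pairing is a product of terms, each involving one $\rho$, the odd factors of one representation and the even factors of the other. Fix such a term $K$. By \eqref{eq:straight} and Lemma \ref{lem:minor}(A), $K$ is a Laurent polynomial in $q=t^2$. We must show that $K\neq0$.

We order the odd factors so that $B$ is non-decreasing, and likewise the even factors. We let $q=p^N$ run over the powers of a prime $p$. Let $\psi$ be the character of $\mathbb F_q$ obtained by composing the trace with a non-trivial character of $\mathbb F_p$. The symbol $\doteq$ means equality up to a factor $\pm q^k$, with the sign and $k$ independent of $q$.

\subsection{An Exponential Sum}
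Consider quiver representations over $\mathbb F_q$ given by spaces $U_k$ and maps $x_k:U_{k-1}\to U_{k+1}$, for $k\in\Z$. The segment $\seg lr$ gives the indecomposable representation supported on $\{l+1,l+3,\dots,r-1\}$. So isomorphism classes correspond to multisegments. Put
\[ \Sigma(x)=\sum_z\psi\Big(\sum_k\tr(x_kz_{k-1}z_k)\Big), \]
where $z$ runs over all families of linear maps $z_k:U_{k+1}\to U_k$.

\begin{lemma}\label{lem:sum}
\begin{itemize}
\item[(A)] Let $x$ correspond to $\m+\m'$, where the ends of $\m$ have one parity and those of $\m'$ the other. Then $\Sigma(x)=q^{c(\m,\m')+c_0}$, where $c_0$ depends only on the dimensions of the $U_k$.
\item[(B)] For $t^2=q$, the product $[\m_1]\cdots[\m_j]$ is the average of the classes of the block upper triangular representations whose diagonal blocks are fixed representatives of $\m_1,\dots,\m_j$.
\end{itemize}
\end{lemma}

\begin{proof}
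(A) The sum is a product over the pairs $\seg lr\in\m$, $\seg{l'}{r'}\in\m'$. Such a pair carries $d=\max(0,\min(r,r')-\max(l,l'))$ variables and contributes
\[ \sum\psi(z_1z_2+z_2z_3+\dots+z_{d-1}z_d)=q^{\lceil d/2\rceil}. \]
The number $d$ is odd exactly when $l<l'<r<r'$ or $l'<l<r'<r$. The sum of all the $d$ depends only on the dimensions. So does
\[ c(\m,\m')-c(\m',\m)=\sum_{\seg{l'}{r'}\in\m'}(\dim U_{l'}-\dim U_{r'}). \]
This proves (A).

(B) Averaging defines an associative product, which is a normalization of the Hall product \cite{ri90}. There is a non-split extension with subobject $\Delta'$ and quotient $\Delta$ only when $\Delta$ precedes $\Delta'$. In that case $\Ext^1$ is one dimensional, and the middle term is $(\Delta\cup\Delta')\oplus(\Delta\cap\Delta')$. So this product satisfies the relations in (H3), and they determine the product of $\mathcal A$.
\end{proof}

Thus $K$ is obtained as follows, up to $\doteq$. For each factor choose a bijection $w:[-A,-B]\to[B,A]$ as in Lemma \ref{lem:minor}. Average $\Sigma(x)$ over the block upper triangular $x$ with diagonal blocks $\m_w$. Then take the signed sum over all the choices.

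\subsection{Cutting the Sum in Two}
For a factor $u_i$, let $L_i$ be the set of its positive left ends and $Y_i$ the set of its non-negative right ends. Then $L_i\subset Y_i$, and $L_i$ is empty unless $u_i$ is wide. Put $k_i=|Y_i|-|L_i|$.

A \emph{right datum} for $u_i$ is an injection $w^+:L_i\to Y_i$ with $w^+(l)\geq l$. The $k_i$ elements of $Y_i\setminus w^+(L_i)$ are its \emph{free ends}. Let $\sgn(w^+)$ be the sign of the ordering of $Y_i$ that lists the free ends increasingly, followed by the $w^+(l)$ in the order of $l$.

A bijection $w$ for $u_i$ is the same as a triple $(w^+,w^-,w^0)$. The right datum $w^+$ records the segments with $l>0$. The right datum $w^-$ records the mirror images of the segments with $r<0$. The permutation $w^0\in S_{k_i}$ matches the two sets of free ends, and so records the \emph{through segments}, those with $l\leq0\leq r$. We have $\sgn(w)=\pm\sgn(w^+)\sgn(w^-)\sgn(w^0)$, with a constant sign.

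Let $T=U_0$, which is spanned by the through segments of the odd factors. Let $T'$ be a space with one basis vector for each through segment of the even factors, including any empty segment $\seg00$. Order both bases by factor, and within a factor by increasing right end.

On the diagonal blocks, $x_0$ factors as
\[ U_{-1}\xrightarrow{\ x^-\ }T'\xrightarrow{\ x^+\ }U_1, \]
with $x^+$ surjective. Let $x^+$ and $x^-$ vary independently over the block upper triangular maps with these diagonal blocks. By this surjectivity, $x^+x^-$ is then uniformly distributed over the allowed $x_0$.

For $a\in\Hom(T',T)$ define
\begin{equation}\label{eq:phi}
\Phi(a)=\sum_{(w_i^+)}\prod_i\sgn(w_i^+)\ \operatorname*{avg}_{x^+,x_1,x_2,\dots}\ \sum_{\substack{z_0,z_1,\dots\\ z_0x^+=a}}\psi\Big(\sum_{k\geq1}\tr(x_kz_{k-1}z_k)\Big).
\end{equation}
The average is over the block upper triangular maps whose diagonal blocks are given by the right data.

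Let $\mathbf B\subset\GL(T)\times\GL(T')$ be the upper triangular Borel subgroup. The function $\Phi$ is $\mathbf B$-invariant. Indeed, the block unipotent subgroup $\mathbf N\subset\mathbf B$ preserves the set over which we average. Within one factor, each triangular matrix extends to an automorphism of the right half of the diagonal block, because there a longer through segment maps onto a shorter one.

Let $W=\prod_iS_{k_i}$, with longest element $w_1$. Let $\varpi$ be the permutation that reverses the order of the factors in $T$ and in $T'$. Then $w_0=\varpi w_1$ is the longest element of the Weyl group. A bar will denote an object defined with the reversed order of the factors. For functions on $\Hom(T',T)$ put
\[ (f,f')=\sum_{a,b}f(a)f'(b)\,\psi(\tr(a\,{}^tb)). \]
This form is symmetric, and $(gf,f')=(f,{}^tgf')$.

Transpose all the maps in the left half of $\Sigma(x)$ and replace $k$ by $-k$. The left half becomes a right half, with the order of the factors reversed. The middle term is $\tr\big((z_0x^+)(x^-z_{-1})\big)$. Therefore
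\begin{equation}\label{eq:cut}
K\doteq\sum_{w\in W}\sgn(w)\,(w\Phi,\varpi^{-1}\overline\Phi)\doteq\sum_{w\in W}\sgn(w)\,(w\Phi,w_0\overline\Phi).
\end{equation}

Let $\Av$ be averaging over $\mathbf B$. On $\mathbf B$-invariant functions define
\[ \Alt=\sum_{w\in W}\sgn(w)\Av\circ\,w. \]
This is the antisymmetrizer $\sum(-q)^{-\ell(w)}T_w$ of the Hecke algebra. So $\Alt^2=P\cdot\Alt$, where $P=\sum_{w\in W}q^{-\ell(w)}$. Put $\Psi=\Alt\Phi$.

\begin{lemma}\label{lem:reverse}
We have $\overline\Psi\doteq\Av(\varpi\Psi)$.
\end{lemma}

\begin{proof}
For the factors $u_1,\dots,u_m$ of one parity, choose sets $I_1>I_2>\dots>I_m$ of integers less than $-1$, of that parity, with $|I_i|=k_i$. Put $D_i=D(I_i\cup L_i,Y_i)$. For $i<j$ we have $B(u_i)\leq B(u_j)$. Hence $L_j\subset L_i$ and $Y_i\setminus Y_j<Y_j\setminus Y_i$. By Lemma \ref{lem:minor}(B),
\[ D_1\cdots D_m\doteq D_m\cdots D_1. \]
Do this for both parities.

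In each quiver representation occurring in these products, the maps $x_k$ with $k<0$ are injective. The images of their composites form full flags in $T=U_0$ and $T'=U_{-1}$. Choose bases adapted to the flags and put $x^+=x_0$. Form the innermost sum of \eqref{eq:phi}, and average it over $\mathbf B$. The resulting function depends only on the isomorphism class. Call it $\varphi$, and extend $\varphi$ linearly.

We compute $\varphi(D_1\cdots D_m)$ by Lemma \ref{lem:sum}(B). A term of $D_i$ is a right datum together with an element of $S_{k_i}$. The flags are an $\mathbf N$-translate of the coordinate flags of the diagonal blocks, in which the last factor enters first. The average in \eqref{eq:phi} is $\mathbf N$-invariant, so we may use the coordinate flags. This gives
\[ \varphi(D_1\cdots D_m)=\pm\sum_{w\in W}\sgn(w)\Av(\varpi w\Phi)=\pm\Av(\varpi\Psi). \]
The last equality holds because $w\Phi$ is $\mathbf N$-invariant and $\varpi$ conjugates the block diagonal part of $\mathbf B$ into $\mathbf B$. In $D_m\cdots D_1$ the factors enter the flags in the order of the product. So the same computation gives $\varphi(D_m\cdots D_1)=\pm\overline\Psi$.
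\end{proof}

If $f'$ is $\mathbf B$-invariant, then $(\Av f,w_0f')=(f,w_0f')$ for every $f$. So \eqref{eq:cut} says that $K\doteq(\Psi,w_0\overline\Phi)$. Using this remark in both variables, we find
\[ P\,(\Psi,w_0\overline\Phi)=(\Alt\Psi,w_0\overline\Phi)=(\Psi,w_0\overline\Psi)\doteq(\Psi,w_0\varpi\Psi). \]
Since $w_0\varpi=w_1$, we conclude that
\begin{equation}\label{eq:square}
P\cdot K\doteq(\Psi,w_1\Psi).
\end{equation}

\subsection{Positivity near $q=1$}
By the Grothendieck trace formula, an exponential sum over an $\mathbb F_p$-variety is a function of $N$ of the form $\sum_\alpha c_\alpha\alpha^N$. Here the $c_\alpha$ are integers and the $\alpha$ are non-zero algebraic numbers. Sending it to $\sum_\alpha c_\alpha|\alpha|^s$ is a ring homomorphism into the real analytic functions of $s$, and it sends $q$ to $p^s$. We apply this homomorphism to all our identities and put $h=1-p^s$. The \emph{value at $q=1$} will mean the value $\sum c_\alpha$ at $s=0$.

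Suppose that a split torus acts on the variety and preserves the argument of $\psi$. Then the value at $q=1$ can be computed on the fixed points. To see this, take a large prime $\ell$, so that the $\ell$-torsion of the torus has the same fixed points as the torus. Take $N$ such that $\ell\mid q-1$ and each $\alpha^N$ is $1$ modulo a prime above $\ell$. The two sums are congruent modulo $\ell$, and hence so are the two integers $\sum c_\alpha$. As $\ell$ is arbitrarily large, these integers are equal.

The $\mathbf B$-orbits $O_\mu$ on $\Hom(T',T)$ are represented by the partial permutation matrices $\mu$. Write $|\mu|$ for the rank. The stabilizer of $\mu$ in the diagonal torus of $\mathbf B$ is a torus $\mathbf T_\mu$. It fixes exactly the matrices whose support lies in that of $\mu$.

\begin{lemma}\label{lem:pos}
If some $\Psi(\mu)$ is non-zero at $q=1$, then $K\neq0$.
\end{lemma}

\begin{proof}
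Let $\mathbf U$ be the unipotent radical of $\mathbf B$. In the basis of orbits, the entries of $\Av\circ\,w$ are
\[ |\mathbf U|^{-1}\,\#\{g\in\mathbf U:w^{-1}g\mu\in O_{\mu'}\}. \]
They vanish unless $|\mu|=|\mu'|$. The torus $\mathbf T_\mu$ acts on this set by conjugation and fixes only the identity of $\mathbf U$. So at $q=1$ the operator $\Av\circ\,w$ is the permutation action of $w$ on the $\mu$.

Next put $g(\mu,\mu')=(1_{O_\mu},w_11_{O_{\mu'}})$, which is symmetric in $\mu$ and $\mu'$. Suppose that $|\mu|\geq|\mu'|$. The orbit $O_\mu$ is a disjoint union of $(q-1)^{|\mu|}$ torus translates of $\mathbf U\mu$. Hence
\[ g(\mu,\mu')=(q-1)^{|\mu|}\sum_{a\in\mathbf U\mu,\ b\in w_1O_{\mu'}}\psi(\tr(a\,{}^tb)). \]
Let $\mathbf T_\mu$ act on $a$, and inversely on $b$. At a fixed point, $a=\mu$ and the support of $b$ lies in that of $\mu$. If $|\mu|=|\mu'|$, the last sum therefore has value $(-1)^{|\mu|}$ at $q=1$ when $\mu=w_1\mu'$, and $0$ otherwise. In all cases,
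\[ \lim_{h\to0^+}h^{-(|\mu|+|\mu'|)/2}g(\mu,\mu')=\begin{cases}1&\text{if }\mu=w_1\mu',\\0&\text{otherwise.}\end{cases} \]

By hypothesis, the vector $(h^{|\mu|/2}\Psi(\mu))_\mu$ is not identically zero. Let $h^dv$ be its leading term, where $v$ is a non-zero real vector. The operator $\Alt$ preserves ranks and $\Alt\Psi=P\Psi$. Therefore $\sum_w\sgn(w)wv=|W|v$, and so $w_1v=\sgn(w_1)v$. It follows that
\[ (\Psi,w_1\Psi)=h^{2d}\Big(\sgn(w_1)\sum_\mu v_\mu^2+o(1)\Big). \]
This is non-zero for small $h>0$, and \eqref{eq:square} gives $K\neq0$.
\end{proof}

We now compute $\Psi$ at $q=1$. For a set $Y$ of integers, let $V(Y)$ be the complex vector space with basis $v_r$, $r\in Y$. Let $\varepsilon$ be the functional with $\varepsilon(v_r)=1$ for all $r$, and let $V_0(Y)$ be its kernel. For $r$ odd and $r'$ even, put $\beta(v_r,v_{r'})=1$ if $r<r'$, and $0$ otherwise. For $l\in L_i$, let $\varepsilon_l(v_r)=1$ if $r\geq l$, and $0$ otherwise.

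The common kernel $N_i\subset V(Y_i)$ of the $\varepsilon_l$ has dimension $k_i$. Writing $R_i=R(u_i)$, we have
\begin{equation}\label{eq:N}
N_i=\begin{cases}V(R_i)&\text{if }u_i\text{ is not wide,}\\V_0(R_i)&\text{if }u_i\text{ is wide and odd,}\\V_0(R_i)\oplus\C v_0&\text{if }u_i\text{ is wide and even.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:det}
Suppose that there are subspaces $N_i'\in\{N_i,\,N_i\cap\ker\varepsilon\}$ and scalars $\kappa_{ij}$ such that the pairing
\begin{equation}\label{eq:pairing}
\bigoplus_{i\ \mathrm{odd}}N_i'\ \times\bigoplus_{j\ \mathrm{even}}N_j'\to\C,\qquad\big((d_i),(d_j)\big)\mapsto\sum_{i,j}\kappa_{ij}\,\beta(d_i,d_j)
\end{equation}
is perfect, where the direct sums are over the odd and the even factors. Then $K\neq0$.
\end{lemma}

\begin{proof}
Fix the right data in \eqref{eq:phi} and take $a=\mu$. Consider the torus with one coordinate for each segment, in which the coordinates of through segments matched by $\mu$ are set equal. At a fixed point, the off-diagonal blocks of $x$ vanish, and $z$ has entries only between matched segments.

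A matched pair with free ends $r$ (odd) and $r'$ (even) carries $d=\min(r,r')$ variables, and the first must equal $1$. The sum of $\psi(z_1z_2+\dots+z_{d-1}z_d)$ with $z_1=1$ is a power of $q$ if $d$ is odd. It is zero if $d$ is even, and for $d=0$ there is no solution. So at $q=1$ the pair contributes $\beta(v_r,v_{r'})$.

For each factor, let $r_1<\dots<r_{k_i}$ denote the free ends of $w^+$, and put
\[ \Theta_i=\sum_{w^+}\sum_{w\in S_{k_i}}\sgn(w^+)\sgn(w)\,v_{r_{w(1)}}\otimes\dots\otimes v_{r_{w(k_i)}}. \]
This is the contraction of the top alternating tensor of $V(Y_i)$ with the $\varepsilon_l$, so it spans $\bigwedge^{k_i}N_i$. We have shown that the value of $\Psi(\mu)$ at $q=1$ is a full contraction of $\bigotimes_i\Theta_i$. The slots matched by $\mu$ are contracted with $\beta$, and the other slots with $\varepsilon$.

If $N_i'\neq N_i$, then contracting one slot of $\Theta_i$ with $\varepsilon$ gives a generator of the top exterior power of $N_i'$. Expanding the determinant of \eqref{eq:pairing} therefore gives a linear combination of the values of the $\Psi(\mu)$ at $q=1$. One of these values is non-zero, and Lemma \ref{lem:pos} applies.
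\end{proof}

\subsection{A Combinatorial Lemma}
We use the formula for the dimension of a generic intersection, due to Brakensiek, Gopi and Makam \cite{bgm}. Let $S_1,\dots,S_\ell$ be subsets, each of size at most $m$, of a generic finite family of vectors in $\C^m$. Then
\begin{equation}\label{eq:bgm}
\dim\bigcap_r\operatorname{span}(S_r)=\max\Big(\sum_{k=0}^p\Big|\bigcap_{r\in P_k}S_r\Big|-pm\Big),
\end{equation}
where the maximum is over all partitions $P_0\sqcup\dots\sqcup P_p$ of $\{1,\dots,\ell\}$.

Put $V_i=V_0(R_i)$ if $u_i$ is wide, and $V_i=V(R_i)$ otherwise. The formula in \eqref{eq:pairing} pairs the sum of the odd $V_i$ with the sum of the even $V_j$.

\begin{lemma}\label{lem:comb}
Suppose that $(\pi,\pi')$ is Ext relevant and that $\kappa$ is generic. Let $i$ run over the factors of one parity and $j$ over those of the other. Then no non-zero vector of $\bigoplus_iV_0(R_i)$ is orthogonal to $\bigoplus_jV_j$.
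\end{lemma}

\begin{proof}
By symmetry we may suppose that the $u_i$ are factors of $\pi$. Let $m$ be the number of indices $j$, let $f_j$ be the standard basis of $\C^m$, and put $\kappa_i=\sum_j\kappa_{ij}f_j$. Up to a change of basis, the $\kappa_i$ and $f_j$ form a generic family.

Let $(d_i)$ be an orthogonal vector. For $r$ of the other parity, let $c_i(r)$ be the sum of the coefficients of $d_i$ at indices less than $r$. The function $c_i$ is supported on $E(u_i)$ and determines $d_i$. Orthogonality says that $\sum_i\kappa_{ij}c_i$ takes a constant value $\lambda_j$ on $R_j$, and that $\lambda_j=0$ unless $u_j$ is wide.

Let $r$ run over a finite set of positive integers of the relevant parity, containing all the $E(u_i)$ and $R_j\setminus\{0\}$. Put
\[ S_r=\{\kappa_i:r\in E(u_i)\}\cup\{f_j:r\notin R_j\},\qquad S_\infty=\{f_j:u_j\text{ wide}\}. \]
Inequality \eqref{eq:ineq} for the block $\{r\}$ gives $|S_r|\leq m$. The vector $\lambda=\sum\lambda_jf_j$ lies in the span of $S_\infty$, and
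\begin{equation}\label{eq:lambda}
\lambda-\sum_ic_i(r)\kappa_i\in\operatorname{span}\{f_j:r\notin R_j\}.
\end{equation}
So $\lambda$ also lies in the span of every $S_r$.

Take a partition of the indices with $\infty\in P_0$, and call the other parts $C_1,\dots,C_p$. The intersection of the $S_r$ over $C_k$ has $m+e_\pi(C_k)-n_{\pi'}(C_k)$ elements. The intersection over $P_0$ has one element for each wide $u_j$ with $R_j\subset\bigcup C_k$. So the expression in \eqref{eq:bgm} is the left side of \eqref{eq:ineq} minus the right side, which is at most zero. Hence $\lambda=0$. Each $S_r$ is linearly independent, so \eqref{eq:lambda} gives $c_i(r)=0$ for all $i$ and $r$.
\end{proof}

\subsection{Conclusion of the Proof}
Take $\kappa$ generic, and choose a basis of each $V_i$ that contains a basis of $V_0(R_i)$. Consider the matrix of the pairing between the odd and the even $V_i$. By Lemma \ref{lem:comb}, the rows coming from the $V_0(R_i)$ are independent, and so are the columns coming from the $V_0(R_j)$. Extend them to a maximal independent set of rows and a maximal independent set of columns. These two sets meet in an invertible submatrix.

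We have thus chosen, for each factor, either $V_0(R_i)$ or $V_i$, so that the pairing becomes perfect. By \eqref{eq:N}, each of these spaces is $N_i$ or $N_i\cap\ker\varepsilon$. Lemma \ref{lem:det} gives $K\neq0$. This proves Theorem \ref{thm:main}(B).

\section{Proof of Theorem \ref{thm:iff} and Corollary \ref{cor:cases}}\label{sec:iff}

\subsection{Proof of Theorem \ref{thm:iff}}
One direction is Theorem \ref{thm:main}(B). For the other, suppose that $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$ and fix $\rho$. Proposition \ref{prop:assign} gives numbers $r(u)$ for the wide factors of both representations. We prove \eqref{eq:ineq} assuming that one of the conditions in Definition \ref{def:exc} fails. The argument for $(\pi',\pi)$ is the same.

Write $e=e_\pi$ and $n=n_{\pi'}$ for the two counting functions, and put
\[ n^\flat(C)=n(C)-\#\{\text{wide factors }u'\text{ of }\pi':r(u')\in C\}\geq0. \]
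We know that $e(C)\leq n^\flat(C)$ for intervals. If this holds for all blocks, then \eqref{eq:ineq} follows by summation, as in Section \ref{sec:nec}.

\textbf{Case 1: condition (1) fails.} Let $C=\{c_1<\dots<c_p\}$ with $p\geq2$. Apply \eqref{eq:assign}, with $\pi$ and $\pi'$ interchanged, to the intervals $J_k=[c_k+1,c_{k+1}-1]$, and sum over $k$. We have
\[ \sum_ke_{\pi'}(J_k)=\sum_{r\in C}n(\{r\})-n(C). \]
Consider a factor $u$ of $\pi$ such that $R(u)$ meets some $J_k$. The number of $J_k$ that it meets is
\[ |C\cap E(u)|+1-|\{c_1,c_p\}\cap E(u)|. \]
If neither $c_1$ nor $c_p$ lies in $E(u)$, then $R(u)\subset\bigcup J_k$ and $|B(u)|\geq2$. Since $a\leq b$, the factor $u$ is then wide, and $r(u)$ lies in some $J_k$. So the summed inequality gives
\[ \sum_{r\in C}n(\{r\})-n(C)\leq\sum_{r\in C}e(\{r\})-e(C). \]
Adding the inequalities \eqref{eq:assign} for the singletons of $C$ gives $e(C)\leq n^\flat(C)$.

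\textbf{Case 2: condition (2) fails.} If every $E(u)$ has at most two elements, then a block with $e(C)>0$ is an interval, and we are done. Otherwise $\pi$ has only one non-tempered factor $u$ built on $\rho$. Suppose that some family violates \eqref{eq:ineq}.

Deleting a block with $e(C)=0$ preserves the violation, so we may assume that all blocks lie in $E(u)$. If some $R(u')$ meets two blocks, merge them. This lowers the left side by $1$ and the right side by at least $1$. When no more merging is possible, the inequality is the sum of the inequalities for the single blocks. So a single block $C$ violates \eqref{eq:ineq}. This means that every $u'$ with $R(u')\cap C\neq\emptyset$ is wide and has $R(u')\subset C$. The same then holds for a maximal interval in $C$, which contradicts Theorem \ref{thm:main}(A).

\textbf{Case 3: condition (3) fails.} For any $r\in C$ we have
\[ e(C)\leq e(\{r\})\leq n(\{r\})\leq n(C)=n^\flat(C). \]

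\textbf{Case 4: condition (4) fails.} We use induction on $|C|$. Let $J$ be the smallest interval containing $C$. Suppose first that every $u'$ with $R(u')\subset J\setminus C$ is wide. Then
\[ e(C)=e(J)\leq n^\flat(J)\leq n^\flat(C). \]
Otherwise there is a factor of $\pi'$ with $a>b$ whose interval $R$ lies strictly between two consecutive elements $c<c'$ of $C$. Since (4) fails, no $R(u')$ contains both $c$ and $c'$. Split $C=C'\sqcup C''$ between $c$ and $c'$. Then
\[ n^\flat(C)=n^\flat(C')+n^\flat(C'')\geq e(C')\geq e(C). \]
This proves Theorem \ref{thm:iff}.

\subsection{Proof of Corollary \ref{cor:cases}}
In case (A), the interval $R(u_\rho(a,b))$ has at most $b$ elements, and exactly $b$ if $a>b$. So (4) fails for both ordered pairs. In case (B), condition (1) fails for one ordered pair and (4) fails for the other. In case (C), condition (2) fails for one and (4) for the other.

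For (D), note that a factor with $\min(a,b-1)\geq3$ has $ab\geq12$, and $ab\geq20$ if also $a>b$. A second non-tempered factor has $ab\geq2$, and $ab\geq6$ if $a>b$. A third factor with $a>b$ has $ab\geq2$. So (1) and (2) can hold together only for a representation of $\G_m$ with $m\geq16$.

\section{An Exceptional Pair and a Question}\label{sec:question}

Let $\sigma$ be a unitary cuspidal representation of $\G_4$, and consider
\[ \pi=u(3,4)\times u(3,2)\times u(3,2),\qquad\pi'=u(2,4)\times u(2,4)\times u(3,1)\times\sigma. \]
These are representations of $\G_{24}$ and $\G_{23}$. Both wide factors of $\pi'$ have $R=\{1,3,5\}$. Assigning $1$ to one of them and $5$ to the other gives \eqref{eq:assign} for all intervals. In the other direction there are no wide factors, and the inequalities for singletons hold. So the pair is weakly Ext relevant.

For the blocks $\{3\}$ and $\{1,5\}$, however, \eqref{eq:ineq} would read $3+1+2\leq3+2$. So the pair is not Ext relevant, and neither part of Theorem \ref{thm:main} decides it.

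\begin{question}
Among the pairs that are weakly Ext relevant but not Ext relevant, which have $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$? In particular, for Arthur type representations, does $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$ imply $\EP_t([\pi],[\pi'])\neq0$?
\end{question}

By Theorem \ref{thm:iff} and Section \ref{sec:suf}, the second question has a positive answer whenever neither ordered pair is exceptional.

\begin{thebibliography}{99}

\bibitem{bc15} D.~Barbasch and D.~Ciubotaru, \emph{Ladder representations of $\GL(n,\mathbb Q_p)$}, in: Representations of reductive groups, Progr. Math. 312 (2015); arXiv:1409.1367.

\bibitem{bzsv} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem{bz77} I.N.~Bernstein and A.V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem{bgm} J.~Brakensiek, S.~Gopi and V.~Makam, \emph{Generic Reed--Solomon codes achieve list-decoding capacity}, STOC 2023; arXiv:2206.05256.

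\bibitem{bk09} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

\bibitem{bkm} J.~Brundan, A.~Kleshchev and P.J.~McNamara, \emph{Homological properties of finite type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem{bh03} C.J.~Bushnell and G.~Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).

\bibitem{bk99} C.J.~Bushnell and P.C.~Kutzko, \emph{Semisimple types in $\GL_n$}, Compositio Math. 119 (1999).

\bibitem{ch22} K.Y.~Chan, \emph{Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case)}, J. Reine Angew. Math. 783 (2022).

\bibitem{ch23} K.Y.~Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, Math. Z. 303 (2023); arXiv:2104.11528.

\bibitem{cq26} K.Y.~Chan and M.S.~Qadri, \emph{An inductive Ext non-vanishing theorem for the $p$-adic general linear group}, arXiv:2601.20635.

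\bibitem{cs19} K.Y.~Chan and G.~Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019).

\bibitem{cs21} K.Y.~Chan and G.~Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. 170 (2021).

\bibitem{ggp} W.T.~Gan, B.H.~Gross and D.~Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. 156 (2020).

\bibitem{gu21} M.~Gurevich, \emph{Quantum invariants for decomposition problems in type $A$ rings of representations}, J. Combin. Theory Ser. A 180 (2021); arXiv:1711.01721.

\bibitem{jpss} H.~Jacquet, I.I.~Piatetski-Shapiro and J.~Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem{js83} H.~Jacquet and J.~Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983).

\bibitem{kkk} S.-J.~Kang, M.~Kashiwara and M.~Kim, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

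\bibitem{ka14} S.~Kato, \emph{Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem{kl12} A.~Kret and E.~Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris 350 (2012).

\bibitem{lm14} E.~Lapid and A.~M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. 136 (2014).

\bibitem{lm16} E.~Lapid and A.~M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. 22 (2016).

\bibitem{lnt} B.~Leclerc, M.~Nazarov and J.-Y.~Thibon, \emph{Induced representations of affine Hecke algebras and canonical bases of quantum groups}, Progr. Math. 210 (2003); arXiv:math/0011074.

\bibitem{lu89} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem{mw12} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012).

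\bibitem{na21} K.~Naoi, \emph{Equivalence between module categories over quiver Hecke algebras and Hernandez--Leclerc's categories in general types}, Adv. Math. 389 (2021); arXiv:2101.03573.

\bibitem{pr18} D.~Prasad, \emph{Ext-analogues of branching laws}, Proc. ICM 2018; arXiv:1306.2729.

\bibitem{qa23} M.S.~Qadri, \emph{On higher multiplicity upon restriction from $\GL(n)$ to $\GL(n-1)$}, arXiv:2308.06698.

\bibitem{qa24} M.S.~Qadri, \emph{Non-tempered Ext branching laws for the $p$-adic general linear group}, arXiv:2402.07423.

\bibitem{ri90} C.M.~Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. 101 (1990).

\bibitem{ro08} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{sc05} J.~Scott, \emph{Quasi-commuting families of quantum minors}, J. Algebra 290 (2005); arXiv:math/0008100.

\bibitem{ta86} M.~Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

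\bibitem{ze80} A.V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
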